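\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\sqrt{-1}}

\title[A short proof of geometric regularity]{A short proof of geometric regularity for semi-convex solutions to the special Lagrangian equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2010]{35B65; 35J60; 53D12.}
\keywords{Special Lagrangian equation, semi-convex viscosity solutions, area formula.}

\begin{abstract}
We give a short proof of Fan's theorem that, in dimension three, a semi-convex $W^{2,1}$ viscosity solution of the special Lagrangian equation has a smooth area-minimizing gradient graph, and is itself smooth if it is $C^{1,\alpha}$ with $\alpha>1/3$. Minimality is obtained by projecting the graph to a suitable coordinate plane and applying the area formula. This replaces both the Hessian measures and the partial regularity step of the original proof. The same argument gives Fan's theorems in higher dimensions.
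\end{abstract}

\maketitle

\section{Introduction}

This note concerns semi-convex viscosity solutions of the special Lagrangian equation
\begin{equation}\label{eq:slag}
F(D^2u)=\sum_{i=1}^n\arctan\lambda_i(D^2u)=\Theta\qquad\text{in }B_1\subset\R^n,
\end{equation}
with constant phase $\Theta\in(-n\pi/2,n\pi/2)$; the $\lambda_i$ denote eigenvalues. Semi-convex means that $u+\tan\theta\,|x|^2/2$ is convex for some $\theta\in(0,\pi/2)$. Such a function has a subdifferential $\partial u$ and a gradient graph
\[
\Gamma_u=\{(x,p):x\in B_1,\ p\in\partial u(x)\}\subset\R^n\times\R^n=\mathbb{C}^n .
\]
Harvey and Lawson \cite{HL} showed that $\Gamma_u$ minimizes area when $u$ is a classical solution.

Whether viscosity solutions are classical depends on the phase. If $|\Theta|\ge(n-2)\pi/2$, they are all smooth, by the work of Warren--Yuan \cite{WY10} and Wang--Yuan \cite{WdY14}. For the remaining, subcritical, phases this fails. Nadirashvili--Vl\u{a}du\c{t} \cite{NV10} found singular $C^{1,1/3}$ solutions in dimension three. Wang--Yuan \cite{WdY13} found less regular ones, and asked whether an exponent above $1/3$ forces smoothness. The gradient graphs of these examples are still smooth and minimal, but Mooney--Savin \cite{MSa} and Mooney--Shankar \cite{MSh} produced semi-convex solutions whose gradient graphs are neither. On the positive side, Chen--Shankar--Yuan \cite{CSY} proved that convex solutions are smooth.

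Fan \cite{Fan} recently showed that a Sobolev hypothesis restores the geometry for semi-convex solutions. Our purpose is to give a simpler proof of the three theorems of \cite{Fan}. The main one is three-dimensional.

\begin{theorem}\label{thm:3D}
Let $n=3$, and let $u\in W^{2,1}(B_1)$ be a semi-convex viscosity solution of \eqref{eq:slag}. Then $\Gamma_u$ is a smooth Lagrangian submanifold and minimizes area. If moreover $u\in C^{1,\alpha}(B_1)$ with $\alpha>1/3$, then $u\in C^\infty(B_1)$.
\end{theorem}

In higher dimensions the Sobolev exponent depends on the phase.

\begin{theorem}\label{thm:min}
Let $k\in\{1,\dots,n-2\}$ and
\begin{equation}\label{eq:phase}
\Theta\le k\pi-(n-2)\frac{\pi}{2}.
\end{equation}
If $u\in W^{2,k}(B_1)$ is a semi-convex viscosity solution of \eqref{eq:slag}, then $\Gamma_u$ is a Lipschitz Lagrangian submanifold and minimizes area.
\end{theorem}

\begin{theorem}\label{thm:reg}
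In Theorem \ref{thm:min}, suppose also that $n\le4$, or that $u+\tan(\pi/6)|x|^2/2$ is convex. Then $\Gamma_u$ is smooth. If moreover $u\in C^{1,\alpha}(B_1)$ with $\alpha>1/3$, then $u\in C^\infty(B_1)$.
\end{theorem}

\begin{remark}
In \cite{Fan} the phase lies in an interval $I_k$ of length $\pi$ whose right endpoint is the right side of \eqref{eq:phase}. Thus all the cases treated there are included. Some extra hypothesis is needed in Theorem \ref{thm:reg} when $n\ge5$, in view of the singular cone of Bhattacharya--Orriols--Skorobogatova \cite{BOS}.
\end{remark}

Here is the idea, for $n=3$ and $\Theta\le\pi/2$. The Lewy--Yuan rotation replaces $u$ by a uniformly convex function $U$ and parametrizes $\Gamma_u$ by $y\in\partial U(x)$. The map $x=T(y)$ is Lipschitz. As in \cite{Fan}, the task is to show that the set $\mathcal S=\{\det DT=0\}$, where the graph is vertical, is null, and the supersolution inequality shows that $DT$ has rank two on $\mathcal S$. Fan deduces that $T(\mathcal S)$ is null from Alexandrov's theorem and Savin's small perturbation theorem \cite{Sav}. The passage from $T(\mathcal S)$ to $\mathcal S$ then rests on Hessian measures: their Steiner formula, their weak continuity and their Legendre duality \cite{CH}.

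We change the projection instead. If $|\mathcal S|>0$, then after relabeling the axes the map $y\mapsto(y_1,x_2,x_3)$ has positive Jacobian on a compact set $E\subset\mathcal S$ of positive measure. By the area formula, the image of $E$ under this map has positive measure, while $T(E)$ is null. But $y_1=\partial_1U(x)$, so the measure of that image is at most $\int_{T(E)}|\partial_{11}U|=0$. In higher dimensions one exchanges $k$ coordinates instead of one. Apart from the final calibration, this proof of minimality uses only elementary convexity, mollification, Rademacher's theorem and the area formula.

The exchange of coordinates is that of the partial Legendre transform, and the bound on the image is the classical Alexandrov--Bakelman--Pucci argument \cite[Section 9.1]{GT}, run on $k$-dimensional slices. For a general study of graphs of monotone maps and their minors, see Alberti--Ambrosio \cite{AA}. We claim no new idea in the passage from minimality to smoothness, but we prove it in full. It consists of Allard's theorem, which takes the place of the $W^{2,\delta}$ estimate and the second use of Savin's theorem in \cite{Fan}, the flatness of tangent cones, and an argument of Bhattacharya--Shankar \cite{BS}.

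\bigskip
\noindent
{\bf Organization.} Section \ref{sec:pre} sets up the rotation and recalls the area formula. Section \ref{sec:min} contains the new argument and proves Theorem \ref{thm:min}. Section \ref{sec:reg} deduces the other two theorems.

\section{Preliminaries}\label{sec:pre}

We write $|E|$ for the Lebesgue measure of a set and $|M|$ for the operator norm of a matrix.

\subsection{The Lewy--Yuan rotation}
We use the rotation of \cite{Yuan} in the form given in \cite{CSY}. Let $u$ be a viscosity solution of \eqref{eq:slag} with $u+\tan\theta\,|x|^2/2$ convex. Fix $\beta\in(0,\pi/2-\theta)$ and put
\[
c=\cos\beta,\qquad s=\sin\beta,\qquad U=su+\frac c2|x|^2,\qquad \bar\Theta=\Theta-n\beta .
\]
Then $U-\delta|x|^2/2$ is convex, where $\delta=c-s\tan\theta>0$. Consequently $\Omega=\partial U(B_1)$ is open, and each $y\in\Omega$ lies in $\partial U(x)$ for exactly one point $x=T(y)$, the strict minimum point of $U(x)-x\cdot y$. The map $T:\Omega\to B_1$ is $\delta^{-1}$-Lipschitz, and it is the gradient of the Legendre transform $U^*(y)=\sup_{x\in B_1}(x\cdot y-U(x))$.

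The unitary map $(x,p)\mapsto(cx+sp,-sx+cp)$ carries $\Gamma_u$ onto the set of points $(y,(cy-T(y))/s)$ with $y\in\Omega$. This is the gradient graph of the $C^{1,1}$ function
\[
\bar u(y)=\frac1s\Big(\frac c2|y|^2-U^*(y)\Big).
\]
In particular $\Gamma_u$ is a Lipschitz Lagrangian submanifold. Wherever $T$ is differentiable, hence almost everywhere, $DT$ is symmetric and $0\le DT\le\delta^{-1}I$. Equivalently,
\begin{equation}\label{eq:bounds}
-\tan(\theta+\beta)\,I\le D^2\bar u=\frac{cI-DT}{s}\le\tan\Big(\frac\pi2-\beta\Big)I .
\end{equation}
The next lemma is a pointwise version of facts from \cite{CSY}.

\begin{lemma}\label{lem:point}
If $T$ is differentiable at $y$, then $F(D^2\bar u(y))\le\bar\Theta$. Equality holds if $\det DT(y)\ne0$.
\end{lemma}

\begin{proof}
For a symmetric matrix $B>0$, the addition formula for the tangent gives
\[
F\big((B^{-1}-cI)/s\big)=F\big((cI-B)/s\big)+n\beta .
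\]
So if a quadratic with Hessian $B^{-1}$ touches $U$ from below, then $F((cI-B)/s)\le\bar\Theta$. If it touches from above, the reverse inequality holds.

Translate $U$ and subtract an affine function so that $y=T(y)=0$ and $U(0)=0$. Then $U^*(\eta)=\frac12\eta\cdot A\eta+o(|\eta|^2)$, where $A=DT(0)$. Take $B=A+\varepsilon I$ and $\eta=B^{-1}x$. For small $x$,
\[
U(x)\ge x\cdot\eta-U^*(\eta)\ge\tfrac12\,x\cdot B^{-1}x .
\]
Letting $\varepsilon\to0$ proves the inequality.

If $A>0$, take instead $B=A-\varepsilon I>0$, and fix a ball $\overline{B}_r\subset\Omega$ on which $U^*(\eta)\ge\frac12\eta\cdot B\eta$. For small $x$, the function $x\cdot\eta-U^*(\eta)$ vanishes at $\eta=0$ and is negative on $\partial B_r$. At an interior maximum point $\eta$ we have $T(\eta)=x$, so
\[
U(x)=x\cdot\eta-U^*(\eta)\le x\cdot\eta-\tfrac12\,\eta\cdot B\eta\le\tfrac12\,x\cdot B^{-1}x .
\]
Letting $\varepsilon\to0$ gives equality.
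\end{proof}

\subsection{The area formula}
Let $f$ be a Lipschitz map from an open subset of $\R^n$ to $\R^n$, and let $E$ be a measurable subset of its domain. The area formula \cite[Section 3.3]{EG} states that
\[
\int_E|\det Df|=\int_{\R^n}\#\big(E\cap f^{-1}(z)\big)\,\dd z .
\]
Hence $|f(E)|\le\int_E|\det Df|$, and $|f(E)|>0$ whenever this integral is positive.

\section{Minimality of the gradient graph}\label{sec:min}

\subsection{A projection estimate}
Write $x=(x',x'')\in\R^k\times\R^{n-k}$, and split $y$ and $T$ in the same way. Define a Lipschitz map $P:\Omega\to\R^n$ by
\[
P(y)=(y',T''(y)).
\]

\begin{lemma}\label{lem:proj}
If $U\in W^{2,k}(B_1)$, then for every compact set $E\subset\Omega$,
\[
|P(E)|\le\int_{T(E)}|D^2U|^k\,\dd x .
\]
\end{lemma}

\begin{proof}
Let $O$ be open with $T(E)\subset O\Subset B_1$. Take mollifications $U_j$ of $U$, which converge to $U$ uniformly on $O$ and in $W^{2,k}(O)$. The map $P_j(x)=(D_{x'}U_j(x),x'')$ has Jacobian $\det D^2_{x'}U_j$, a minor of order $k$.

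Let $y\in E$ and $x=T(y)$. The function $\xi\mapsto U(\xi,x'')-y'\cdot\xi$ has a strict minimum at $x'$. So for all large $j$, the function $U_j(\xi,x'')-y'\cdot\xi$ has a local minimum at some $\xi_j$ with $(\xi_j,x'')\in O$. There $P_j(\xi_j,x'')=(y',x'')=P(y)$. Thus each point of $P(E)$ lies in $P_j(O)$ for all large $j$. By Fatou's lemma and the area formula,
\[
|P(E)|\le\liminf_{j\to\infty}|P_j(O)|\le\lim_{j\to\infty}\int_O|D^2U_j|^k=\int_O|D^2U|^k .
\]
Now let $O$ decrease to the compact set $T(E)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:min}}
Consider a point where $T$ is differentiable. By \eqref{eq:bounds}, a zero eigenvalue of $DT$ contributes $\pi/2-\beta$ to $F(D^2\bar u)$, and every eigenvalue contributes at least $-\theta-\beta$. If $k+1$ eigenvalues were zero, Lemma \ref{lem:point} would give
\[
\Theta\ge(k+1)\frac\pi2-(n-k-1)\theta>k\pi-(n-2)\frac\pi2,
\]
contrary to \eqref{eq:phase}. So $DT\ge0$ has rank at least $n-k$. It therefore has a positive principal minor of order $n-k$.

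Let $\mathcal S$ be the set where $T$ is differentiable and $\det DT=0$. Suppose that $|\mathcal S|>0$. After permuting the coordinates, we find a compact set $E\subset\mathcal S$ with $|E|>0$ on which
\[
\det DP=\det D_{y''}T''>0 .
\]
The area formula gives $|P(E)|>0$ and $|T(E)|=0$. This contradicts Lemma \ref{lem:proj}.

Hence $|\mathcal S|=0$, and $F(D^2\bar u)=\bar\Theta$ almost everywhere by Lemma \ref{lem:point}. The form $\operatorname{Re}(e^{-\ii\,\bar\Theta}\dd z_1\wedge\dots\wedge\dd z_n)$ therefore restricts on $\Gamma_{\bar u}$ to the area element $|\det(I+\ii\,D^2\bar u)|\,\dd y$. This form is closed and has comass one \cite{HL}. By Stokes' theorem, every compact piece of $\Gamma_{\bar u}$ has least mass among integral currents with the same boundary. The same is true of the congruent set $\Gamma_u$. \qed

\section{Proof of Theorem \ref{thm:3D} and Theorem \ref{thm:reg}}\label{sec:reg}

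\subsection{Smoothness of the rotated potential}
Let $w$ be a $C^{1,1}$ function on an open subset of $\R^n$, with $|D^2w|\le K$ and with $\Gamma_w$ area-minimizing. A \emph{blow-up} of $w$ at $x_0$ is a $C^1_{\mathrm{loc}}$ limit, along a sequence $r\to0$, of
\[
w_r(x)=r^{-2}\big(w(x_0+rx)-w(x_0)-rDw(x_0)\cdot x\big).
\]
Blow-ups exist and obey the same Hessian bound. Their gradient graphs, with multiplicity one, are tangent cones of $\Gamma_w$. We use three standard facts.
\begin{itemize}
\item[(a)] Every blow-up is homogeneous of degree two and has an area-minimizing gradient graph \cite[Theorem 35.1]{Sim}.
\item[(b)] If some blow-up at $x_0$ is quadratic, then $w$ is real analytic near $x_0$. This is Allard's theorem \cite[Theorem 24.2]{Sim} together with the analyticity of minimal submanifolds \cite{Mor}.
\item[(c)] $F(D^2w)$ is constant on each connected open set where $w$ is smooth \cite[Proposition III.2.17]{HL}.
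\end{itemize}

The following proposition is known; for $n=3$ see Fischer-Colbrie \cite{FC}. The proof is Federer's dimension reduction, used as in \cite{Yuan,WY08}.

\begin{proposition}\label{prop:smooth}
If $n\le4$ or $K=\sqrt3$, then $w$ is real analytic.
\end{proposition}

\begin{proof}
Suppose not. By (a) and (b), there is a non-quadratic function $v$ on $\R^n$, homogeneous of degree two, with $|D^2v|\le K$ and $\Gamma_v$ area-minimizing. Choose such a $v$ for which the subspace
\[
V=\{e\in\R^n:\partial_eD^2v=0\text{ in the sense of distributions}\}
\]
has the least possible codimension $m\ge1$. The Hessian of a blow-up of $v$ at $x_0\notin V$ is constant along $V$. It is also constant along $x_0$, as we see by letting $r\to0$ in Euler's identity $(x_0+rx)\cdot D(D^2v_r)=0$. By the choice of $v$, this blow-up is quadratic. So $v$ is analytic outside $V$.

If $m=1$, then $\Gamma_v$ consists of two half-planes meeting at an angle, and does not minimize area. Thus $m\ge2$, the set $\R^n\setminus V$ is connected, and $F(D^2v)$ is constant on it by (c). One of the following cases occurs, and in each we reach the contradiction that $v$ is quadratic.

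\smallskip
\emph{Case 1: $m\le3$.} We use the classical Hopf differential argument; compare \cite{Has}. For $e\in V$ we have $Dv(x+e)=Dv(x)+Dv(e)$. So $\Gamma_v$ is the orthogonal product of the subspace $W=\{(e,Dv(e)):e\in V\}$ and a cone whose link $\Sigma$ is diffeomorphic to $\mathbb S^{m-1}$. The second fundamental form of $\Gamma_v\setminus W$ defines the symmetric tensor $h(X,Y,Z)=\langle\mathrm{II}(X,Y),\ii\,Z\rangle$, which equals $D^3v$ in the coordinates $x$. It is trace-free by minimality, and $\nabla h$ is symmetric by the Codazzi equation. Since $h$ vanishes when one argument is radial or lies in $W$, its restriction to $\Sigma$ has the same properties and determines $h$.

If $\Sigma$ is a curve, trace-free means $h=0$. If $\Sigma$ is a surface with conformal coordinate $\zeta$, trace-free means $h(\partial_{\bar\zeta},\partial_\zeta,\cdot)=0$. The symmetry of $\nabla h$ then says that $h(\partial_\zeta,\partial_\zeta,\partial_\zeta)\,\dd\zeta^3$ is holomorphic. A sphere has no nonzero holomorphic cubic differential, so again $h=0$. Hence $v$ is quadratic. This finishes the proof when $n=3$.

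\smallskip
\emph{Case 2: $m=n=4$.} As in \cite{Fan}, we quote \cite[Theorem 1]{NV13}: a real analytic function on $\R^4\setminus\{0\}$ that is homogeneous of degree two and solves a smooth uniformly elliptic equation $G(D^2v)=0$ is quadratic. This applies because $D^2v$ is bounded, so that $F$ can be made uniformly elliptic by changing it outside a compact set.

\smallskip
\emph{Case 3: $K=\sqrt3$.} We follow Warren--Yuan \cite[Proposition 3.1]{WY08}. Let $g=I+(D^2v)^2$ and $b=\ln\sqrt{\det g}$. For a smooth solution of the special Lagrangian equation, at a point where $D^2v$ is diagonal, Yuan's identity \cite[Lemma 2.1]{Yuan} reads
\[
\Delta_gb=\frac13\sum_{i,j,l}\frac{3+\lambda_i\lambda_j+\lambda_j\lambda_l+\lambda_l\lambda_i}{(1+\lambda_i^2)(1+\lambda_j^2)(1+\lambda_l^2)}\,v_{ijl}^2 .
\]
The numerator is affine in each of its three variables and nonnegative at the vertices of $[-\sqrt3,\sqrt3]^3$. So every term is nonnegative. On $\R^n\setminus V$ the function $b$ attains its maximum, since it takes all its values on the unit sphere of $V^\perp$. By the strong maximum principle $b$ is constant, and every term vanishes.

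For $j=i$ the numerator is $(\lambda_i+\lambda_l)^2+3-\lambda_l^2$, which is positive unless $|\lambda_i|=\sqrt3$. If $|\lambda_i|=\sqrt3$, then $v_{ii}$ has an extremum at the point. Either way $v_{iil}=0$ for all $i,l$. Thus the $C^{1,1}$ function $v$ has constant Euclidean Laplacian almost everywhere. It is therefore smooth on $\R^n$, and quadratic by homogeneity.
\end{proof}

\subsection{Regularity of the original potential}
The second paragraph of the next proof is the argument of Bhattacharya--Shankar \cite[Theorem 4.1]{BS}, in the form used in \cite{Fan}.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
If $n\ge5$, take $\theta=\beta=\pi/6$, so that $|D^2\bar u|\le\sqrt3$ by \eqref{eq:bounds}. If $n\le4$, take any admissible $\beta$. By Theorem \ref{thm:min} and Proposition \ref{prop:smooth}, $\bar u$ is smooth. Hence so are $\Gamma_u$ and $T$.

Now let $u\in C^{1,\alpha}$ with $\alpha>1/3$, and suppose that $DT(y)e=0$ for some $y\in\Omega$ and some unit vector $e$. The nonnegative function $U^*_{ee}$ vanishes at $y$, so its gradient $\partial_e^2T$ does too. By Taylor's theorem, $|T(y+te)-T(y)|\le C|t|^3$. Applying the $C^\alpha$ map $DU=T^{-1}$ gives $|t|\le C'|t|^{3\alpha}$, which fails for small $t\neq0$. So $DT$ is invertible everywhere. By the inverse function theorem $DU$ is smooth, and so is $u$.
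\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3D}]
For $\Theta\le\pi/2$, which includes every subcritical phase, this is the case $n=3$, $k=1$ of Theorems \ref{thm:min} and \ref{thm:reg}. For $\Theta>\pi/2$ the statement was known before \cite{Fan}: every viscosity solution is then smooth \cite{WY10,WdY14}, so its gradient graph minimizes area by \cite{HL}.
\end{proof}

\end{document}
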